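\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\lo}{\underline}
\newcommand{\hi}{\overline}

\begin{document}

\title{A Faster Algorithm for Computing Nonnegative Rank,\\ and a Tight Bound on the Space of Factorizations}
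\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide whether an $m \times n$ matrix of rank $d$ has nonnegative rank at most $r$ in time
$$r^{O(r^2)}\big(2^r(m+n)\big)^{D}, \qquad D = \lfloor (r+d)^2/4 \rfloor - r \;\le\; r^2 - r,$$
up to a fixed polynomial in the length of the input. The best previous algorithm is due to Moitra. With the same solver for polynomial inequalities, its bound has $(4^r mn)^{2r^2}$ in place of our last factor. For square matrices we therefore obtain essentially the fourth root of that bound, and less when $d$ is small. Within this time our algorithm also does more: it outputs an exact factorization in \emph{every} connected component of the space of nonnegative factorizations. It rests on a normal form in which $D$ shared variables decouple the two factors.

We also show that this space can be as fragmented as the algorithm allows. For large $r$ and all $n \ge m \ge 2r$, the maximum number of components is
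$$2^{\Theta(\min\{rn,\; r^3 + r^2 \log n\})}.$$
So for the task of reaching all components, both $n^{\Omega(r^2)}$ and $2^{\Omega(r^3)}$ are necessary, with no complexity assumption. For the decision problem, the same construction shows that improving either exponent by more than a constant factor would give a subexponential algorithm for Subset Sum.
\end{abstract}

\setcounter{page}{0} \thispagestyle{empty}
\newpage

\section{Introduction}

\subsection{Background}

Let $M$ be an $m \times n$ matrix with nonnegative entries. Its nonnegative factorizations of inner-dimension $r$ form the set
$$\calF_r(M) = \big\{ (A, W) \in \R^{m \times r} \times \R^{r \times n} \;:\; A \ge 0,\; W \ge 0,\; AW = M \big\},$$
and its nonnegative rank $\rank^+(M)$ is the least $r$ for which this set is nonempty.

In combinatorial optimization, this parameter measures the size of the smallest linear program that describes a polytope \cite{Yan}. In statistics and machine learning, a point of $\calF_r(M)$ explains the data by $r$ hidden causes, such as the topics behind a collection of documents. There one wants to know whether an explanation exists, and also which essentially different explanations there are. Mond, Smith and van Straten \cite{MSS} studied the topology of the space of explanations, which can be disconnected. Shitov \cite{Shi} proved that when $r$ is unbounded it can be as complicated as any bounded semi-algebraic set.

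\subsection{Systems of Polynomial Inequalities}

Computing the nonnegative rank is NP-hard \cite{Vav}, and is in fact equivalent to the existential theory of the reals \cite{Shi}. In many applications, however, $r$ is far smaller than $m$ and $n$.

\begin{question*}
How fast can we search $\calF_r(M)$, as a function of $m$, $n$ and $r$?
\end{question*}

The known general algorithms write down a system of polynomial inequalities and pass it to a solver \cite{Ren, BPR96}. For $p$ polynomials of degree $\Delta$ in $k$ variables, the solver of Basu, Pollack and Roy takes about $p^{k+1}\Delta^{O(k)}$ steps. Thus the number of variables is the exponent, and the number of polynomials is the base.

Cohen and Rothblum \cite{CR93} used $r(m+n)$ variables. Arora, Ge, Kannan and Moitra \cite{AGKM} used $O(r^2 2^r)$, which gave polynomial time for each fixed $r$. Moitra \cite{Moi} then used $2r^2$ variables and about $4^r mn$ polynomials, and obtained a running time of $\poly(m,n,L)(r4^{r+1}mn)^{cr^2}$, where $L$ bounds the bit length of the entries and $c$ is an unspecified constant. To our knowledge this has not been improved, and recent papers still quote it \cite{Van, WY}. It is often abbreviated to $(mn)^{O(r^2)}$, but it also contains a factor $2^{O(r^3)}$.

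Much less was known in the other direction. Arora et al.\ \cite{AGKM} reduced $k$-SUM to nonnegative rank with $r = O(k)$, and concluded that time $(mn)^{o(r)}$ would contradict the Exponential Time Hypothesis. This leaves a quadratic gap in the exponent, and it says nothing about the factor $2^{O(r^3)}$. Moreover, two manuscripts of October 2026 claim to refute that hypothesis (see \cite{KPSXZ}). None of our results depends on whether it holds.

\begin{question*}
Are the exponents $r^2$ and $r^3$ features of the problem, or only of the way it has been encoded?
\end{question*}

\subsection{Our Results}

Let $M$ be a nonzero nonnegative $m \times n$ matrix of rank $d$, with rational entries of bit length at most $L$. If $d > r$ then $\calF_r(M)$ is empty, so we assume $d \le r$, and also $r \ge 2$.

\begin{thmA}
Let $D = \lfloor (r+d)^2/4 \rfloor - r$. There is a deterministic algorithm that runs in time
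$$\poly(m,n,L)\; r^{O(r^2)} \big(2^r(m+n)\big)^{D}$$
and outputs a list of points of $\calF_r(M)$ meeting every connected component. In particular, it decides whether $\rank^+(M) \le r$. Each point is given exactly, over a real number field of degree $r^{O(r^2)}$, and can be approximated entry-wise to within $\delta$ in further time $\poly(m,n,L,\log\frac1\delta)\, r^{O(r^2)}$.
\end{thmA}

Since \cite{Moi} leaves the constant $c$ to the solver, the fair comparison is to give both systems to the same solver. Omitting the factor $\poly(m,n,L)\,r^{O(r^2)}$, the resulting bounds are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
 & variables & polynomials & time for $m = n$ \\ \hline
Moitra \cite{Moi} & $2r^2$ & $4^r mn$ & $(2^r n)^{4r^2}$ \\
Theorem A, any $d$ & $r^2 - r$ & $2^r(m+n)$ & $(2^r n)^{r^2 - r}$ \\
Theorem A, $d = o(r)$ & $(\frac14 + o(1))r^2$ & $2^r(m+n)$ & $(2^r n)^{(1/4 + o(1))r^2}$
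\end{tabular}
\end{center}
Sylvester's rank inequality lowers the count in \cite{Moi} to $r(r+d)$ variables, and our $D$ is less than half of that for every $d$. In the special case $d = r$, a system with $r^2$ variables already follows from Vavasis \cite{Vav}. For that case we give a second algorithm, with running time about $(mn)^{r\lfloor (r-1)/2\rfloor}$ for fixed $r$ (Theorem~\ref{thm:simplicial}). It halves the exponent of the larger dimension when the other dimension is small.

The idea behind Theorem A is to share variables between the factors. Moitra spends $r^2$ variables on $A$ and $r^2$ on $W$, and then checks the product in each of the $mn$ entries. We describe both factors by one object, which we call a \emph{core}. Any $A$ and any $W$ that fit the same core multiply to $M$ automatically. So no constraint involves both a row and a column of $M$.

The gain in Theorem A is a constant factor in the exponent. Our second result shows that, in the worst case, no algorithm for the same task can gain more than that once $n \ge r^2$. Let
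$$\Phi(r,n) = \min\{ rn,\; r^3 + r^2 \log_2 n \}.$$

\begin{thmB}
For all sufficiently large $r$ and all $n \ge m \ge 2r$, the maximum number of connected components of $\calF_r(M)$, over rational $m \times n$ matrices $M$, is $2^{\Theta(\Phi(r,n))}$. The lower bound holds with $L = O(\Phi(r,n))$. A point in every component can be found in time $\poly(L)\, 2^{O(\Phi(r,n))}$.
\end{thmB}

An algorithm that only decides whether $\calF_r(M)$ is empty need not visit every component, and we prove no unconditional lower bound for it. What we prove is a reduction.

\begin{thmC}
There is a constant $c$ with the following property. Let $r \ge c$ and $n \ge 2r$. From a Subset Sum instance with at most $\Phi(r,n)/c$ items one can construct a nonnegative $2r \times n$ matrix $M$ such that $\rank^+(M) \le r$ if and only if the instance has a solution. The construction takes time polynomial in $n$ and the length of the instance.
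\end{thmC}

Consequently, a running time of either $f(r)(mn)^{o(r^2)}\poly(L)$ or $2^{o(r^3)}(mn)^{O(r^2)}\poly(L)$ would solve Subset Sum on $\nu$ items in time $2^{\epsilon\nu}$ for every $\epsilon > 0$, up to polynomial factors. The best bound we know of for that problem is the recently announced $O(2^{0.49\nu})$ \cite{OAI}. Even the customary abbreviation $(mn)^{O(r^2)}$, if it were literally true, would give $2^{O(\nu^{2/3}\log \nu)}$. Along the way we also reduce $k$-Clique to nonnegative rank with $r = O(\sqrt{k})$.

\section{Computing the Nonnegative Rank}

As in \cite{Moi}, $M_i$ is the $i^{th}$ column of $M$, $M^j$ is its $j^{th}$ row, and $M_S$ consists of the columns in a set $S$. The \emph{terms} of a factorization are the matrices $A_\ell W^\ell$. To \emph{reorder} a factorization is to permute its terms. To \emph{rescale} it is to replace $(A,W)$ by $(A\Sigma^{-1}, \Sigma W)$ for a diagonal matrix $\Sigma$ with positive diagonal. These matrices form a connected set, so rescaling stays within a component of $\calF_r(M)$.

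\subsection{Cores (A Normal Form)}

By Gaussian elimination we fix a factorization $M = UV$, where $U$ is $m \times d$ and $V$ is $d \times n$. The entries of $U$ and $V$ are rational, have bit length $\poly(r, L)$, and may be negative.

\begin{definition}
Let $0 \le a \le r-d$ and $s = r-a$. A \textbf{core} of type $a$ is a pair of matrices $G \in \R^{s \times d}$ and $H \in \R^{s \times a}$. We associate with it the matrices
$$R = \begin{pmatrix} I_s & -H \end{pmatrix} \in \R^{s \times r}, \qquad Q = \begin{pmatrix} G & H \\ 0 & I_a \end{pmatrix} \in \R^{r \times (d+a)}.$$
A pair of nonnegative matrices $A \in \R^{m \times r}$ and $W \in \R^{r \times n}$ \textbf{fits} the core if
\begin{equation}\label{eq:fit}
RW = GV \qquad \mbox{and} \qquad AQ = \begin{pmatrix} U & 0 \end{pmatrix}.
\end{equation}
The core is \textbf{normal} if $G$ has rank $d$, and all entries in the first column of $G$ and in the first row of $H$ belong to $\{-1,0,1\}$.
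\end{definition}

A core can be read as a linear program for the cone $\{x : Gx + Hy \ge 0 \mbox{ for some } y \ge 0\}$. In this sense the next two lemmas are a version of Yannakakis's correspondence between factorizations and extended formulations \cite{Yan}. The degrees of freedom of extended formulations have been counted before, in order to prove lower bounds on extension complexity \cite{FRT, Pad}. Here we use such a count algorithmically.

\begin{lemma}\label{lemma:sound}
The pairs that fit a given core form a convex subset of $\calF_r(M)$.
\end{lemma}

\begin{proof}
All the conditions are linear in $(A,W)$, which gives convexity. Let $Y$ consist of the last $a$ rows of $W$. By the first equation in (\ref{eq:fit}), the other rows of $W$ are $GV + HY$. Hence $W = Q\binom{V}{Y}$, and $AW = (U \;\; 0)\binom{V}{Y} = M$.
\end{proof}

\begin{lemma}\label{lemma:normal}
Every $(A,W) \in \calF_r(M)$ can be reordered and rescaled so that it fits a normal core.
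\end{lemma}

\begin{proof}
Let $\calL \subseteq \R^r$ be the column space of $W$, let $\calN = \calL \cap \ker A$, and let $a = \dim \calN$. The matrix $A$ maps $\calL$ onto the column space of $M$. So $\dim \calL = d + a$, and therefore $a \le r-d$. Some $a$ coordinates are linearly independent on $\calN$, and we reorder so that they come last. Then $\calN$ is the column space of $\binom{H}{I_a}$ for some $H$.

Each column of $U$ lies in the column space of $M$, so it has a preimage in $\calL$ under $A$. Subtracting a vector of $\calN$ makes the last $a$ coordinates of the preimage zero. These preimages form a matrix $\binom{G}{0}$ with $A\binom{G}{0} = U$. It follows that $AQ = (U\;\;0)$ and that $G$ has rank $d$. Next, the columns of $W - \binom{G}{0}V$ lie in $\calL$, and $A$ maps them to zero because $AW = UV$. So they lie in $\calN$. Since $R$ vanishes on $\calN$, we get $RW = GV$.

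Now rescale by a positive diagonal matrix with blocks $\Sigma_1$ and $\Sigma_2$ of sizes $s$ and $a$. Substituting in (\ref{eq:fit}) shows that the new pair fits the core $(\Sigma_1 G,\; \Sigma_1 H \Sigma_2^{-1})$. Choose $\Sigma_1$ to normalize the first column of $G$, and afterwards choose $\Sigma_2$ to normalize the first row of $H$.
\end{proof}

Normalization restricts $s + a = r$ entries to three values each. The number of other entries is
\begin{equation}\label{eq:count}
(r-a)(d+a) - r \;\le\; \lfloor (r+d)^2/4 \rfloor - r \;=\; D,
\end{equation}
because $r-a$ and $d+a$ are integers whose sum is $r+d$.

\subsection{Recovering $A$ and $W$ from a Core}

Once the core is fixed, (\ref{eq:fit}) splits into $n + m$ separate linear programs in a vector $x \in \R^r$:
\begin{align}
Rx &= GV_i, & x &\ge 0 && \mbox{for the column } W_i, \label{eq:col}\\
Q^T x &= (U^j \;\; 0)^T, & x &\ge 0 && \mbox{for the row } A^j. \label{eq:row}
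\end{align}
We cannot afford variables for their solutions. Following Moitra \cite{Moi}, we express the solutions by Cramer's Rule instead. (Wang and Yuan \cite{WY} perform a similar elimination for tensors, using the Farkas lemma.)

\begin{definition}
Let $Z \in \R^{k \times r}$ and $v \in \R^k$. A set $S$ of $k$ columns is a \textbf{feasible basis} for the program $Zx = v$, $x \ge 0$ if $Z_S$ is invertible and $Z_S^{-1}v \ge 0$. Its \textbf{basic solution} equals $Z_S^{-1}v$ on $S$ and is zero elsewhere.
\end{definition}

\begin{lemma}\label{lemma:basis}
The collection of feasible bases is determined by the signs of the $k \times k$ minors of $(Z \;\; v)$, and there are at most $2^r$ such minors. If $Z$ has rank $k$ and the program has a solution, then it has a feasible basis.
\end{lemma}

\begin{proof}
By Cramer's Rule, each entry of $Z_S^{-1}v$ is a ratio of two of these minors, up to a known sign, and the denominator is $\det Z_S$. The number of minors is $\binom{r+1}{k} = \binom{r}{k} + \binom{r}{k-1} \le 2^r$.

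Take a solution of minimal support. The columns in its support are linearly independent, since otherwise we could move along a dependency until a coordinate became zero. As $Z$ has rank $k$, they extend to a set of $k$ independent columns, and this set is a feasible basis.
\end{proof}

\begin{definition}
A core is \textbf{good} if each of the programs (\ref{eq:col}) and (\ref{eq:row}) has a feasible basis. In that case $\psi(G,H)$ is the pair $(A,W)$ formed by taking, in each program, the basic solution of the lexicographically first feasible basis.
\end{definition}

\begin{corollary}\label{cor:good}
If a core is good, then $\psi(G,H)$ fits it. If a core is normal and some pair fits it, then it is good.
\end{corollary}

\begin{proof}
The first statement holds by construction. For the second, $R$ always has full row rank, and $Q^T$ has full row rank when $G$ has rank $d$. Now apply Lemma~\ref{lemma:basis}.
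\end{proof}

\subsection{A Smaller Semi-Algebraic Set}

A \emph{cell} of a finite family of real polynomials is a connected component of a nonempty set obtained by prescribing the sign ($-$, $0$ or $+$) of every member. We use the following solver.

\begin{theorem}[Basu, Pollack and Roy \cite{BPR96}; see also {\cite[Chapter 13]{BPR06}}]\label{thm:bpr}
Given $p$ integer polynomials in $k$ variables, of degree at most $\Delta \ge 2$ and with coefficients of bit length at most $\tau$, one can compute a set of $p^k\Delta^{O(k)}$ points meeting every cell, together with the signs of all the polynomials at these points, in time $p^{k+1}\Delta^{O(k)}\poly(\tau, \log p)$. The coordinates of each point are given as rational functions of one real root of a univariate integer polynomial. The polynomials in this representation have degree $\Delta^{O(k)}$ and coefficients of bit length $\Delta^{O(k)}\poly(\tau,\log p)$.
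\end{theorem}

Our algorithm runs through each type $a \in \{0, \ldots, r-d\}$ and each of the $3^r$ settings of the normalized entries. For each choice it does the following.
\begin{enumerate}\itemsep 0pt
\item Treat the other entries of $G$ and $H$ as variables.
\item Form the minors of Lemma~\ref{lemma:basis} for all the programs (\ref{eq:col}) and (\ref{eq:row}), and clear denominators.
\item Compute a point in every cell of this family of polynomials.
\item At each point whose signs show that the core is good, output $\psi(G,H)$ in all $r!$ orders.
\end{enumerate}

\begin{lemma}\label{lemma:correct}
Every output lies in $\calF_r(M)$, and every component of $\calF_r(M)$ contains an output.
\end{lemma}

\begin{proof}
The first statement follows from Corollary~\ref{cor:good} and Lemma~\ref{lemma:sound}. For the second, let $(A,W) \in \calF_r(M)$. The list of outputs is closed under reordering, and rescaling preserves components. So by Lemma~\ref{lemma:normal} we may assume that $(A,W)$ fits a normal core $(G,H)$. This core is good, and by Lemma~\ref{lemma:sound} the segment from $(A,W)$ to $\psi(G,H)$ lies in $\calF_r(M)$.

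Consider the iteration that matches the type and the normalized entries of this core, and let $\Omega$ be the cell containing it. By Lemma~\ref{lemma:basis}, all cores in $\Omega$ have the same feasible bases. Hence they are all good, and on $\Omega$ the map $\psi$ is given by fixed rational functions whose denominators do not vanish. So $\psi(\Omega)$ is a connected subset of $\calF_r(M)$. It contains $\psi(G,H)$, and it contains an output.
\end{proof}

\begin{proof}[Proof of Theorem A]
It remains to bound the cost. There are at most $r3^r$ iterations. Each has $p \le 2^r(m+n)$ polynomials, and at most $D$ variables by (\ref{eq:count}). Each polynomial is a determinant of order at most $r$ whose entries are affine in the variables. So it has degree at most $r$ and coefficients of bit length $\poly(r,L)$, and it can be expanded in time $r^{O(r)}\poly(L)$. By Theorem~\ref{thm:bpr}, Step 3 takes time
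$$\poly(m,n,L)\, r^{O(r^2)}\big(2^r(m+n)\big)^{D+1},$$
and one factor $2^r(m+n)$ can be absorbed in the factors before it.

In Step 4, the feasible bases are read off from the signs. Each entry of $\psi(G,H)$ is zero or a signed ratio of two minors, into which we substitute the representation of the sample point. This costs $\poly(m,n,L)\,r^{O(r^2)}$ per point, and expresses the factorization by rational functions of one real algebraic number of degree $r^{O(r^2)}$. Such an expression can be evaluated to within $\delta$ by root isolation and bisection, in time polynomial in its size and $\log\frac1\delta$ \cite[Chapter 10]{BPR06}.
\end{proof}

\subsection{Two Special Cases}

For small matrices, the formulation of Cohen and Rothblum \cite{CR93} is still the better one when it is combined with the standard substitution of squares. We record this because Theorem B needs it.

\begin{lemma}\label{lemma:small}
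A point in every component of $\calF_r(M)$ can be found in time $\poly(L)\,2^{O(r(m+n))}$, and the number of components is $2^{O(r(m+n))}$.
\end{lemma}

\begin{proof}
Write each entry of $A$ and $W$ as the square of a variable. Then $\sum_{i,j}(A^jW_i - M^j_i)^2$ is a single polynomial of degree $8$ in $r(m+n)$ variables. Squaring maps its zero set continuously onto $\calF_r(M)$. Apply Theorem~\ref{thm:bpr} with $p = 1$.
\end{proof}

When $d = r$, convexity lets the exponent of each dimension drop below the number of variables.

\begin{theorem}\label{thm:simplicial}
If $M$ has rank $r$, one can decide whether $\rank^+(M) = r$ in time $$f(r)\poly(m,n,L)\,(mn)^{r\lfloor (r-1)/2 \rfloor},$$ where $f$ depends only on $r$.
\end{theorem}

\begin{proof}
Here every core has type $0$. So Lemmas~\ref{lemma:sound} and~\ref{lemma:normal} give the criterion of Vavasis \cite{Vav}: we need $r \times r$ matrices $X$ and $G$ with $XG = I$, $UX \ge 0$ and $GV \ge 0$. The condition $UX \ge 0$ says that each column of $X$ lies in the cone over $\{x : Ux \ge 0,\; \one^T Ux = 1\}$. Since $U$ is injective, this set is a polytope. It has dimension at most $r-1$ and at most $m$ facets.

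The bottom-vertex triangulation of such a polytope has $O(m^{\lfloor (r-1)/2\rfloor})$ simplices, with a constant depending on $r$ \cite{Cla}. It can be computed by listing all faces, in time $m^{O(r)}\poly(L)$, which is within the claimed bound. The same applies to the rows of $G$, with $n$ in place of $m$.

Guess a simplex for each column of $X$ and for each row of $G$. Write that column or row as a linear combination of the vertices of its simplex, with squares of variables as coefficients. Then $\|XG - I\|_F^2 = 0$ is one equation of degree $8$ in at most $2r^2$ variables, and Theorem~\ref{thm:bpr} decides it in time $2^{O(r^2)}\poly(m,n,L)$.
\end{proof}

\section{Fragmented Instances of Nonnegative Rank}

We now prove Theorems B and C. The plan is to make a factorization of inner-dimension $r$ store $\Omega(r^2)$ real numbers, and to make each further column of $M$ run a test on them. The tests will force each stored number to encode many bits: $\Omega(\log n)$ bits if we spend many columns on it, or $\Omega(r)$ bits if we spend just one.

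\subsection{Factorization with Intervals}

Shitov \cite{Shi} introduced gadgets that let an entry of a matrix range over an interval. Each such entry costs a constant amount of inner-dimension, so they provide only $O(r)$ unknowns. We use a gadget in the same spirit, but we pay for it once per row and once per column of an entire matrix of unknowns.

\begin{definition}
An \textbf{interval instance} consists of $h \times q$ matrices $0 \le \lo X \le \hi X$, $q \times T$ matrices $0 \le \lo Y \le \hi Y$, and a nonnegative $h \times T$ matrix $B$, all rational. A solution is a pair $(X,Y)$ with $\lo X \le X \le \hi X$, $\lo Y \le Y \le \hi Y$ and $XY = B$.
\end{definition}

Our gadget is the $6 \times 5$ edge-vertex incidence matrix $C$ of the complete bipartite graph $K_{2,3}$:
$$C\lambda = (\lambda_1 + \lambda_3,\; \lambda_1 + \lambda_4,\; \lambda_1 + \lambda_5,\; \lambda_2 + \lambda_3,\; \lambda_2 + \lambda_4,\; \lambda_2 + \lambda_5)^T.$$
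Let $C[k]$ be block diagonal with $k$ copies of $C$. Let $P[k]$ be the $k \times 5k$ block diagonal matrix with $k$ copies of the row $(1,0,0,0,0)$.

\begin{lemma}\label{lemma:rigid}
Every nonnegative factorization of $C[k]$ has at least $5k$ nonzero terms. If it has exactly $5k$, then up to reordering and rescaling they form the factorization $C[k] \cdot I$.
\end{lemma}

\begin{proof}
A nonzero term is supported in one diagonal block, so it is enough to treat $C = AW$ with no zero terms. Call a vertex $u$ of $K_{2,3}$ marked if some row of $W$ has support $\{u\}$. The row of $C$ for an edge $\{u,v\}$ is a nonnegative combination of rows of $W$ supported in $\{u,v\}$. So unless both $u$ and $v$ are marked, some row of $W$ has support exactly $\{u,v\}$.

Suppose that $i \le 2$ vertices are marked on one side and $j \le 3$ on the other. Then $W$ has at least $i + j + (6 - ij) = 7 - (i-1)(j-1)$ rows. This number is at least $5$, and equals $5$ only when every vertex is marked. So if $W$ has five rows, it is a rescaled permutation matrix, and this determines $A$.
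\end{proof}

Although the factorization is unique, $C$ has a one-dimensional kernel, and the kernel provides the intervals. For $0 \le \alpha \le \beta$ let $\gamma(\alpha,\beta) = (\beta,\beta,\beta,\beta-\alpha,\beta-\alpha,\beta-\alpha)^T$. For matrices $0 \le \lo Z \le \hi Z$ with $k$ rows, let $\Gamma(\lo Z, \hi Z)$ be the matrix with $6k$ rows obtained by applying $\gamma$ entry by entry.

\begin{claim}\label{claim:box}
$\big\{ P[k]\Lambda \;:\; \Lambda \ge 0,\; C[k]\Lambda = \Gamma(\lo Z, \hi Z) \big\} = \big\{ Z : \lo Z \le Z \le \hi Z \big\}$.
\end{claim}

\begin{proof}
The solutions of $C\lambda = \gamma(\alpha,\beta)$ are the vectors $(y,\, y-\alpha,\, \beta-y,\, \beta-y,\, \beta-y)^T$. Such a vector is nonnegative exactly when $\alpha \le y \le \beta$.
\end{proof}

\begin{lemma}\label{lemma:interval}
Given an interval instance and integers $r \ge 5(h+q)$, $m \ge 2r$ and $n \ge r + T$, one can construct in polynomial time a nonnegative $m \times n$ matrix $M$ for which there is a continuous map $\chi : \calF_r(M) \to \R^{h \times q}$ with these properties:
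\begin{enumerate}\itemsep 0pt
\item for every solution $(X,Y)$ there is $(A,W) \in \calF_r(M)$ with $\chi(A,W) = X$;
\item for every $(A,W) \in \calF_r(M)$ there is a solution $(X,Y)$ such that $X_j = \chi(A,W)_j$ whenever $Y^j \neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_0 = 5(h+q)$, and consider the $(7h + 6q) \times (r_0 + T)$ matrix
$$M_\ast = \begin{pmatrix} C[h] & \Gamma\big(0, (\hi X - \lo X)P[q]\big) & 0 \\ 0 & C[q] & \Gamma(\lo Y, \hi Y) \\ P[h] & \hi X P[q] & B \end{pmatrix}.$$
We first prove the two properties for $M_\ast$ and $r_0$, and then pad.

\emph{The shape of a factorization.} Since block $(2,1)$ is zero, no term is nonzero on both block $(1,1)$ and block $(2,2)$. By Lemma~\ref{lemma:rigid}, $\rank^+(M_\ast) \ge r_0$. Moreover, in a factorization with $r_0$ terms, exactly $5h$ terms are nonzero on block $(1,1)$ and the other $5q$ are nonzero on block $(2,2)$. Again because block $(2,1)$ is zero, the former vanish on the second block of rows, and the latter vanish on the first block of columns. So by Lemma~\ref{lemma:rigid}, after reordering and rescaling,
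\begin{equation}\label{eq:shape}
A = \begin{pmatrix} C[h] & E \\ 0 & C[q] \\ P[h] & F \end{pmatrix}, \qquad W = \begin{pmatrix} I & \Lambda & \Theta \\ 0 & I & \Psi \end{pmatrix},
\end{equation}
where the entry $P[h]$ is forced by block $(3,1)$. Block $(1,3)$ says that $C[h]\Theta + E\Psi = 0$. All these matrices are nonnegative and $C[h]$ has no zero column, so this means $\Theta = 0$ and $E\Psi = 0$. The remaining blocks say that
\begin{align}
C[h]\Lambda + E &= \Gamma\big(0, (\hi X - \lo X)P[q]\big), & P[h]\Lambda + F &= \hi X P[q], \label{eq:second}\\
C[q]\Psi &= \Gamma(\lo Y, \hi Y), & F\Psi &= B. \label{eq:third}
\end{align}

\emph{The map.} Let column $j$ of $\chi(A,W)$ be $F_{5j-4}$. To see that this is well defined and continuous, let row $\rho$ and column $\kappa$ of $M_\ast$ meet at the top left corner of the $j^{th}$ copy of $C$ in $C[q]$. In (\ref{eq:shape}) exactly one term is nonzero at that position. Its value there is $1$, and the last $h$ entries of its column $\kappa$ are $F_{5j-4}$. So the entry of $F_{5j-4}$ that lies in row $i$ of $A$ equals
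$$\sum_{\ell} \big(A^{\rho}_\ell W^\ell_\kappa\big)\big(A^{i}_\ell W^\ell_\kappa\big).$$
This is a polynomial in $(A,W)$ that is unchanged by reordering and rescaling.

\emph{Property 1.} Given a solution, let $E = 0$, $\Theta = 0$ and $F = XP[q]$. By Claim~\ref{claim:box} there are nonnegative $\Lambda$ and $\Psi$ that satisfy the left-hand equations in (\ref{eq:second}) and (\ref{eq:third}) and have $P[h]\Lambda = (\hi X - X)P[q]$ and $P[q]\Psi = Y$. The right-hand equations follow, and $\chi(A,W) = X$.

\emph{Property 2.} Given a factorization, let $Y = P[q]\Psi$. By Claim~\ref{claim:box}, $\lo Y \le Y \le \hi Y$. Call an index $\ell$ active if $\Psi^\ell \ne 0$. If $\ell$ is active then $E_\ell = 0$, because $E\Psi = 0$. Applying Claim~\ref{claim:box} to column $\ell$ of (\ref{eq:second}) then gives
$$(\lo X P[q])_\ell \;\le\; F_\ell \;\le\; (\hi X P[q])_\ell.$$
In particular, $F_\ell = 0$ for every active $\ell$ that is not of the form $5j-4$. The index $5j-4$ is active exactly when $Y^j \ne 0$. Let $X_j = F_{5j-4}$ in that case, and $X_j = \hi X_j$ otherwise. Then $\lo X \le X \le \hi X$, and $F$ agrees with $XP[q]$ in every active column. Hence $B = F\Psi = XP[q]\Psi = XY$.

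\emph{Padding.} Let $M$ be block diagonal with blocks $M_\ast$ and $I_{r - r_0}$. It has $r + 2h + q \le 2r$ rows and $r + T$ columns, and we add zero rows and columns to reach size $m \times n$. Each nonzero term lies in one of the two blocks, and the blocks need at least $r_0$ and $r - r_0$ terms. So the terms of a point of $\calF_r(M)$ are those of a point of $\calF_{r_0}(M_\ast)$, together with $r - r_0$ terms for the identity. The latter contribute nothing to the polynomial that defines $\chi$, and both properties carry over.
\end{proof}

\subsection{Storing $r^2$ Numbers}

An interval instance behaves like a single linear program that is run once for each column of $Y$, with different bounds each time. Its coefficients $X$ are the same in all the runs, so they can serve as a memory. The next definition packages this.

\begin{definition}
A \textbf{test system} has \emph{unknowns} $\xi \in [0,1]^K$ and a \emph{library}. The library is a list of \emph{local variables}, which includes $u_1, v_1, \ldots, u_8, v_8$, and a list of linear forms in the local variables with integer coefficients in $[-9,9]$. Its size is the total length of the two lists.

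A \emph{test} prescribes closed intervals, with rational or infinite endpoints, for some of the local variables and some of the forms. It also names eight indices $i_1, \ldots, i_8$. We say that $\xi$ passes the test if the local variables can be given values in $[0,1]$ that respect the intervals and satisfy
\begin{equation}\label{eq:port}
v_e = \xi_{i_e} u_e \qquad (e = 1, \ldots, 8).
\end{equation}
A solution is a vector $\xi$ that passes every test of the system.
\end{definition}

The local variables are chosen anew in each test. A test that needs fewer than eight multiplications leaves the other pairs $u_e, v_e$ free of intervals.

\begin{lemma}\label{lemma:tests}
There is a constant $c_1$ with the following property. Consider a test system with $K$ unknowns, $T$ tests and a library of size $p$. Let $r \ge c_1(\sqrt{K} + p)$, $m \ge 2r$ and $n \ge r + K + T$. Then one can construct in polynomial time a nonnegative $m \times n$ matrix $M$ such that $\calF_r(M)$ maps continuously onto the set of solutions. If the finite endpoints have bit length at most $\tau$, the entries of $M$ have bit length $O(\tau + \log r)$.
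\end{lemma}

\begin{proof}
\emph{Replacing the multiplications.} Let $k = \lceil \sqrt{K} \rceil$, and assign the unknowns to distinct positions of a $k \times k$ array. For each $e \le 8$, introduce a vector $z^{(e)}$ of $k$ new local variables, and a $k \times k$ matrix $\Xi^{(e)}$ of undetermined coefficients in $[0,1]$. Add the $k+1$ forms
$$\one^T z^{(e)} - u_e \qquad \mbox{and} \qquad \big(\Xi^{(e)} z^{(e)}\big)_i - v_e \quad (i = 1, \ldots, k).$$
Suppose a test multiplies $u_e$ by the unknown at position $(i,j)$. In place of (\ref{eq:port}), we prescribe the value zero for every coordinate of $z^{(e)}$ except the $j^{th}$, for the first of these forms, and for the form with index $i$. This says precisely that $z^{(e)}_j = u_e$ and $v_e = \Xi^{(e)}_{ij} u_e$.

To make the eight arrays agree, add the forms $v_e - v_{e+1}$ for $e \le 7$, and add one new test for each of the $K$ positions in use. In this test all eight multiplications refer to that position, every $u_e$ is $1$, and every $v_e - v_{e+1}$ is $0$.

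We now have $p'$ local variables and $g$ forms, where $p', g = O(\sqrt K + p)$. Let $Z$ be the $g \times p'$ matrix of coefficients of the forms. Each entry of $Z$ ranges independently over an interval, which is a single point or $[0,1]$. Each of the $K + T$ tests asks for a vector $y$ in a box inside $[0,1]^{p'}$ such that $Zy$ lies in another box. A matrix $Z$ passes all of them if and only if its eight arrays agree on the positions in use and hold a solution of the original system.

\emph{Obtaining an interval instance.} Every entry of $Zy$ lies in $[-9p', 9p']$, so we may intersect its prescribed interval with this range. (If some box is empty, there is no solution, and we output $I_{r+1}$ padded with zeros.) Introduce the slack variables $y' = 9p'\one - Zy$ and $y_0 = p' - \one^T y$. The box for $Zy$ becomes a nonnegative box for $y'$, and $y_0$ ranges over $[0,p']$. The equations that define the slack variables are equivalent to
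$$\begin{pmatrix} Z + 9\cdot\one\one^T & I_g & 9\cdot\one \\ \one^T & 0 & 1 \end{pmatrix} \begin{pmatrix} y \\ y' \\ y_0 \end{pmatrix} = \begin{pmatrix} 18p'\one \\ p' \end{pmatrix}.$$
Let $X$ be the matrix on the left, and give $Y$ and $B$ one column for each test. All bounds are now nonnegative, so this is an interval instance with $h = g+1$ and $q = p' + g + 1$. Apply Lemma~\ref{lemma:interval} to it.

\emph{Reading the unknowns.} Map $(A,W)$ to the entries of $\chi(A,W)$ that correspond to the positions in use in $\Xi^{(1)}$, each decreased by $9$. This map is continuous, and by Property 1 its image contains every solution. Conversely, position $(i,j)$ of $\Xi^{(1)}$ lies in the column of $X$ that belongs to the variable $z^{(1)}_j$. That variable equals $1$ in the test that we added for $(i,j)$, so its row of $Y$ is never zero. By Property 2, every point of the image is a solution.
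\end{proof}

\subsection{Many Bits from Each Number}

\begin{definition}
A \textbf{short constraint} requires that a rational linear combination of at most four monomials, each of the form $\xi_i$ or $\xi_i\xi_j$, lie in a given closed interval.
\end{definition}

\begin{claim}\label{claim:short}
There is a library of constant size with which every short constraint is a single test.
\end{claim}

\begin{proof}
Scale the constraint so that its coefficients $\alpha_1, \ldots, \alpha_4$ lie in $[-1,1]$. If the $e^{th}$ monomial is $\xi_i\xi_j$, require
$$u_{2e-1} = |\alpha_e|, \qquad v_{2e-1} = \xi_i u_{2e-1}, \qquad u_{2e} - v_{2e-1} = 0, \qquad v_{2e} = \xi_j u_{2e}.$$
If it is $\xi_j$, require $u_{2e} = |\alpha_e|$ and $v_{2e} = \xi_j u_{2e}$. The constraint is now an interval for one of the sixteen forms $\pm v_2 \pm v_4 \pm v_6 \pm v_8$.
\end{proof}

With Lemma~\ref{lemma:tests}, this gives a partial converse to Section 2: any system of short constraints in $K$ variables over $[0,1]$ can be expressed with inner-dimension $O(\sqrt K)$. Our first way of extracting bits uses many such constraints.

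\begin{claim}\label{claim:list}
An unknown can be confined to any set of $N$ rationals in $[0,1]$ by $N$ short constraints.
\end{claim}

\begin{proof}
For $\alpha_1 < \cdots < \alpha_N$, require $\xi \in [\alpha_1, \alpha_N]$, and $(\xi - \alpha_i)(\xi - \alpha_{i+1}) \ge 0$ for each $i < N$.
\end{proof}

\begin{corollary}\label{cor:clique}
The $k$-Clique problem on $N$ vertices reduces in polynomial time to deciding whether a $2r \times O(k^2N^2)$ matrix has nonnegative rank at most $r$, where $r = O(\sqrt k)$.
\end{corollary}

\begin{proof}
Label the vertices $\frac1N, \frac2N, \ldots, 1$, and confine $\xi_1, \ldots, \xi_k$ to the labels. For each $i < j$ and each ordered pair $(\alpha,\beta)$ of equal or non-adjacent vertices, add the short constraint $(\xi_i - \alpha)^2 + (\xi_j - \beta)^2 \ge N^{-2}$. The solutions are the ordered $k$-cliques. Apply Claim~\ref{claim:short} and Lemma~\ref{lemma:tests}.
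\end{proof}

Our second way extracts $b$ bits in a single test, with a library of size $O(b)$. It is a ternary form of the expansion of $x - x^2$ in iterated tent maps, which Yarotsky \cite{Yar} used to approximate squaring. The idea that one nonconvex quadratic can force many discrete choices in a linear program goes back at least to Pardalos and Vavasis \cite{PV}.

Consider variables $f_0, \ldots, f_b$, $g_0, \ldots, g_b$ and $\beta_1, \ldots, \beta_b$ in $[0,1]$, subject to the following linear conditions for $j = 1, \ldots, b$:
\begin{equation}\label{eq:tent}
\begin{gathered}
f_b = g_b = 0, \qquad 9f_{j-1} = 2g_j + f_j, \\
\beta_j \le 3g_{j-1} - g_j, \qquad 1 - \beta_j \le 3 - 3g_{j-1} - g_j.
\end{gathered}
\end{equation}

\begin{lemma}\label{lemma:tent}
A vector $\beta \in [0,1]^b$ extends to a solution of (\ref{eq:tent}) with $f_0 = g_0 - g_0^2$ if and only if $\beta \in \{0,1\}^b$.
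\end{lemma}

\begin{proof}
Let $\eta_j = g_j - g_j^2 - f_j$. Any solution of (\ref{eq:tent}) has $\eta_b = 0$ and
\begin{align*}
9\eta_{j-1} - \eta_j &= 9g_{j-1}(1 - g_{j-1}) - 3g_j + g_j^2 \\
&= (3g_{j-1} - g_j)(3 - 3g_{j-1} - g_j) \;\ge\; \beta_j(1-\beta_j).
\end{align*}
Multiplying by $9^{-j}$ and summing gives $\eta_0 \ge \sum_j 9^{-j}\beta_j(1-\beta_j)$. So $\eta_0 = 0$ forces $\beta \in \{0,1\}^b$.

Conversely, let $\beta \in \{0,1\}^b$. Starting from $g_b = 0$, set $g_{j-1} = g_j/3$ if $\beta_j = 0$, and $g_{j-1} = 1 - g_j/3$ if $\beta_j = 1$. Set $f_j = g_j - g_j^2$ for all $j$. These values lie in $[0,1]$, and $9f_{j-1} = 3g_j - g_j^2 = 2g_j + f_j$. Of the two inequalities in (\ref{eq:tent}), one reads $0 \le 0$ and the other reads $1 \le 3 - 2g_j$.
\end{proof}

\begin{lemma}\label{lemma:decode}
For each $b$ there is a library of size $O(b)$ with the following property. For any rationals $w_1, \ldots, w_b \ge 0$ of sum at most $1$, there is a single test on two unknowns $x$ and $s$ that can be passed, for some value of $x$, if and only if $s$ is a subset sum of $w_1, \ldots, w_b$.
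\end{lemma}

\begin{proof}
Three multiplications give $v_1 = x$, $v_2 = x^2$ and $v_3 = s$, if we require $u_1 = u_3 = 1$ and $u_2 = v_1$. Require (\ref{eq:tent}), together with $g_0 = v_1$ and $f_0 = v_1 - v_2$. By Lemma~\ref{lemma:tent}, as $x$ varies the possible vectors $\beta$ are exactly those in $\{0,1\}^b$. Now add local variables $\pi_1, \ldots, \pi_b$, and require
$$\pi_j \in [0, w_j], \qquad \beta_j - \pi_j \in [0, 1 - w_j], \qquad \pi_1 + \cdots + \pi_b - v_3 = 0.$$
The first two conditions are the usual linearization of a product: for $\beta_j \in \{0,1\}$ they hold exactly when $\pi_j = w_j\beta_j$. So the last condition says $s = \sum_j w_j\beta_j$. The weights appear only in the intervals, and hence the library does not depend on them.
\end{proof}

\subsection{Putting the Gadgets Together}

\begin{lemma}\label{lemma:main}
There is a constant $c$ with the following property. Let $r \ge c$ and $m, n \ge 2r$. Let $w_1, \ldots, w_\nu$ be positive integers with sum $S$, where $\nu \le \Phi(r,n)/c$, and let $J \subseteq [0,S]$ be a closed interval with integer endpoints. In time $\poly(m, n, \log S)$ one can construct a nonnegative $m \times n$ matrix $M$, with entries of bit length $O(\log S + \log r)$, such that $\calF_r(M)$ maps continuously onto the set of subset sums of $w_1, \ldots, w_\nu$ that lie in $J$.
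\end{lemma}

\begin{proof}
Divide the weights and $J$ by $S$. Split the weights into $t$ groups of $b$ weights each, adding zeros if necessary. We choose $t$ and $b$ below. Take unknowns $s_1, \ldots, s_t$ and $\sigma_0, \ldots, \sigma_t$, with the short constraints
$$\sigma_0 = 0, \qquad \sigma_i - \sigma_{i-1} - s_i = 0 \quad (i = 1, \ldots, t), \qquad \sigma_t \in J.$$
Confine each $s_i$ to the subset sums of the $i^{th}$ group. Then the values that $\sigma_t$ takes on solutions are exactly the subset sums in $J$. So it suffices to apply Lemma~\ref{lemma:tests} and compose its map with $S\sigma_t$.

We can confine $s_i$ in two ways. Claim~\ref{claim:list} uses at most $2^b$ tests per group and a library of constant size. Lemma~\ref{lemma:decode} uses one test and one extra unknown per group, and one library of size $O(b)$ serves all the groups. Hence, for some constant $c_2 \ge 1$, Lemma~\ref{lemma:tests} applies under either of these conditions:
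\begin{align}
r &\ge c_2\sqrt{t} & \mbox{and} && n &\ge r + c_2 t 2^b, \label{eq:optA}\\
r &\ge c_2(\sqrt{t} + b) & \mbox{and} && n &\ge r + c_2 t. \label{eq:optB}
\end{align}
It remains to satisfy one of them with $tb = \Omega(\Phi(r,n))$. Recall that $r \le n/2$.

If $\log_2 n \le r$, take $b = \lfloor r/(2c_2) \rfloor$ and $t = \min\{b^2, \lfloor n/(2c_2) \rfloor\}$. Then (\ref{eq:optB}) holds and $tb = \Omega(\min\{r^3, rn\})$. In this range $\Phi(r,n) \le \min\{2r^3, rn\}$.

If $\log_2 n > r$, take $t = \lfloor r/c_2 \rfloor^2$ and $b = \lfloor \frac12\log_2 n \rfloor$. For large $r$ we have $\sqrt n > 2^{r/2} \ge 2r^2$, and so $c_2 t 2^b \le r^2\sqrt n \le n/2$. Then (\ref{eq:optA}) holds and $tb = \Omega(r^2\log n)$. In this range $\Phi(r,n) \le 2r^2\log_2 n$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The algorithm of Theorem A outputs at most $r^{O(r^2)}(2^r(m+n))^D = 2^{O(r^3 + r^2\log n)}$ points, whatever the value of $L$. Together with Lemma~\ref{lemma:small}, this gives the upper bounds on the number of components and on the running time. (If $M = 0$, the space is connected.)

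For the lower bound, apply Lemma~\ref{lemma:main} with $\nu = \lfloor \Phi(r,n)/c \rfloor$, the weights $1, 2, 4, \ldots, 2^{\nu-1}$, and $J = [0,S]$. Then $\calF_r(M)$ maps continuously onto a set of $2^\nu$ points. Such a map is constant on each component, so there are at least $2^\nu$ components.
\end{proof}

\begin{proof}[Proof of Theorem C]
We may assume that the target lies in $[0,S]$. Apply Lemma~\ref{lemma:main} with $m = 2r$, and with $J$ consisting of the target alone.
\end{proof}

\begin{corollary}
Consider algorithms that decide whether $\rank^+(M) \le r$, and ignore factors polynomial in the length of the input.
\begin{enumerate}\itemsep 0pt
\item Time $2^{o(r^3)}(mn)^{O(r^2)}$ would give time $2^{o(\nu)}$ for Subset Sum on $\nu$ items. Time $(mn)^{O(r^2)}$ would give $2^{O(\nu^{2/3}\log\nu)}$.
\item Time $f(r)(mn)^{o(r^2)}$, for any function $f$, would give time $2^{\epsilon\nu}$ for every $\epsilon > 0$.
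\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, use Theorem C with $r = \lceil (c\nu)^{1/3} \rceil$ and $n = r^2$, so that $\Phi(r,n) = r^3 \ge c\nu$. For the second, fix a large $r$ and let $n = 2^{\lceil c\nu/r^2 \rceil}$. For large $\nu$ we have $\Phi(r,n) \ge r^2\log_2 n \ge c\nu$. The total time is $O(n^{o(r^2) + O(1)})$, which is $O(2^{\epsilon\nu})$ if $r$ was chosen large enough in terms of $\epsilon$.
\end{proof}

Our instances have rank $d = \Theta(r)$. We do not know whether the exponent of $m+n$ must be quadratic in $r$ when $d$ is bounded. We also do not know the right constant in front of $r^2\log_2 n$ in Theorem B when $n$ is much larger than $2^r$. Theorem A shows that it is at most one.

\begin{thebibliography}{99}

\bibitem{AGKM}
S. Arora, R. Ge, R. Kannan and A. Moitra.
\newblock Computing a nonnegative matrix factorization -- provably.
\newblock {\em STOC}, pp. 145--162, 2012.

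\bibitem{BPR96}
S. Basu, R. Pollack and M.-F. Roy.
\newblock On the combinatorial and algebraic complexity of quantifier elimination.
\newblock {\em Journal of the ACM} 43, pp. 1002--1045, 1996.

\bibitem{BPR06}
S. Basu, R. Pollack and M.-F. Roy.
\newblock {\em Algorithms in Real Algebraic Geometry}, second edition.
\newblock Springer, 2006.

\bibitem{Cla}
K. Clarkson.
\newblock A randomized algorithm for closest-point queries.
\newblock {\em SIAM Journal on Computing} 17, pp. 830--847, 1988.

\bibitem{CR93}
J. Cohen and U. Rothblum.
\newblock Nonnegative ranks, decompositions, and factorizations of nonnegative matrices.
\newblock {\em Linear Algebra and its Applications} 190, pp. 149--168, 1993.

\bibitem{FRT}
S. Fiorini, T. Rothvo\ss{} and H. Tiwary.
\newblock Extended formulations for polygons.
\newblock arXiv:1107.0371, 2011.

\bibitem{KPSXZ}
M. Kundu, F. Panolan, S. Saurabh, J. Xue and M. Zehavi.
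\newblock After ETH: foundations of subexponential parameterized algorithms.
\newblock arXiv:2612.03668, 2026.

\bibitem{Moi}
A. Moitra.
\newblock A singly-exponential time algorithm for computing nonnegative rank.
\newblock arXiv:1205.0044, 2012. Journal version: An almost optimal algorithm for computing nonnegative rank, {\em SIAM Journal on Computing} 45, pp. 156--173, 2016.

\bibitem{MSS}
D. Mond, J. Smith and D. van Straten.
\newblock Stochastic factorizations, sandwiched simplices and the topology of the space of explanations.
\newblock {\em Proceedings of the Royal Society A} 459, pp. 2821--2845, 2003.

\bibitem{OAI}
OpenAI.
\newblock Subset Sum in time $O(2^{0.49n})$.
\newblock Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem{Pad}
A. Padrol.
\newblock Extension complexity of polytopes with few vertices or facets.
\newblock arXiv:1602.06894, 2016.

\bibitem{PV}
P. Pardalos and S. Vavasis.
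\newblock Quadratic programming with one negative eigenvalue is NP-hard.
\newblock {\em Journal of Global Optimization} 1, pp. 15--22, 1991.

\bibitem{Ren}
J. Renegar.
\newblock On the computational complexity and geometry of the first-order theory of the reals.
\newblock {\em Journal of Symbolic Computation} 13, pp. 255--352, 1992.

\bibitem{Shi}
Y. Shitov.
\newblock A universality theorem for nonnegative matrix factorizations.
\newblock arXiv:1606.09068, 2016.

\bibitem{Van}
A. Vandaele.
\newblock Strong NP-hardness of rank-2 nonnegative matrix factorization.
\newblock arXiv:2610.21874, 2026.

\bibitem{Vav}
S. Vavasis.
\newblock On the complexity of nonnegative matrix factorization.
\newblock {\em SIAM Journal on Optimization} 20, pp. 1364--1377, 2009.

\bibitem{WY}
H. Wang and M. Yuan.
\newblock Structure and exact certification of nonnegative tensor decompositions.
\newblock arXiv:2610.32787, 2026.

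\bibitem{Yan}
M. Yannakakis.
\newblock Expressing combinatorial optimization problems by linear programs.
\newblock {\em JCSS} 43, pp. 441--466, 1991.

\bibitem{Yar}
D. Yarotsky.
\newblock Error bounds for approximations with deep ReLU networks.
\newblock {\em Neural Networks} 94, pp. 103--114, 2017.

\end{thebibliography}
\end{document}
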